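\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Contraction coefficients with quantum side information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the relative entropy contraction coefficient of a classical channel does not change when the auxiliary random variable is replaced by a quantum system. The same coefficient is optimal for every matrix $\Phi$-entropy such that $\Phi'$ is operator monotone, and matrices may be replaced by any finite von Neumann algebra. The proof follows the log-determinant along a flow that depends on the given function. As applications we obtain a sharp erasure comparison for product channels with quantum side information, a matrix Hoeffding lemma, and entropy decay estimates for random unitary channels.
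\end{abstract}
\maketitle

\section{Introduction}

Strong data processing inequalities measure how much information is destroyed by noise. They lie behind impossibility results for noisy computation, reconstruction on trees and private estimation. In this paper we determine the best constant in such an inequality when the noise is classical and the information concerns a quantum system.

\medskip
Let $K(y|x)$ be a channel between finite sets $\X$ and $\Y$. Its \emph{contraction coefficient} $\eta(K)$ is the least constant such that
\begin{equation}\label{classical}
 I(U;Y)\le \eta(K)\, I(U;X)
\end{equation}
for every pair of random variables $(U,X)$, where $Y$ is obtained by sending $X$ through $K$. The theory begins with Ahlswede and G\'acs \cite{AG76}, who related $\eta(K)$ to maximal correlation and hypercontractivity. Choi, Ruskai and Seneta \cite{CRS94} proved that all operator convex divergences have the same coefficient, and Ordentlich and Polyanskiy \cite{OP22} reduced its computation to two input letters:
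\begin{equation}\label{eta}
 \eta(K)=\max_{x,x'\in\X}\ \sup_{0<t<1}\ t(1-t)\sum_{y}\frac{(K(y|x)-K(y|x'))^2}{tK(y|x)+(1-t)K(y|x')}\,.
\end{equation}
Here $0/0=0$. We refer to \cite{ES99,Rag16,PW17} for applications and further history.

\medskip
Now replace $U$ by a quantum system $B$, which is in the state $\rho_x$ when $X=x$. The mutual information becomes the Holevo information
\[
 I(B;X)=S(\E\rho_X)-\E S(\rho_X),\qquad S(\rho)=-\tr\rho\ln\rho .
\]
Beigi and Gohari \cite{BG14} asked whether an optimization involving classical variables and one quantum auxiliary register has the same value as its classical counterpart. The answer depends on the functional. Quantum conditioning is strictly richer than classical conditioning \cite{BG14}, and information curves on three letters already exhibit a strict dimension hierarchy \cite{Dim26}. Matrix versions of the data processing constants are studied by Wang and Gohari \cite{WG26}; see \cite[Section 6]{Dim26} for a discussion of them and of related open questions.

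To our knowledge, the general bounds available for $I(B;Y)/I(B;X)$ do not reach \eqref{classical}. Degradation from an erasure channel gives the Doeblin bound $1-\sum_y\min_xK(y|x)$, which may equal $1$ although $\eta(K)<1$. The complete inequalities of Gao and Rouz\'e \cite{GR22} are uniform in $B$, but depend on the smallest input probability. Two input letters can be treated by Frenkel's integral formula \cite{Fre23}, and Ercan \cite{Erc26} obtained sharp constants for particle deletion from Lorentzian laws. Related complete and conditional coefficients appear in \cite{HRF22,HGNW26}. Our main result answers the question of Beigi and Gohari for the contraction coefficient of an arbitrary channel.

\begin{theorem}\label{main}
For every channel $K$, every law of $X$ and every family of density matrices $(\rho_x)_{x\in\X}$,
\[
 I(B;Y)\le\eta(K)\,I(B;X).
\]
The constant $\eta(K)$ is optimal in each dimension $\dim B\ge2$.
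\end{theorem}

In fact we prove more. Let $(\N,\tau)$ be a finite von Neumann algebra and let $f$ be a random positive element of $\N$. Its $\Phi$-entropy, in the sense of Chen and Tropp \cite{CT14}, is
\[
 \Ent_\Phi(f)=\E\,\tau(\Phi(f))-\tau(\Phi(\E f)).
\]

\begin{theorem}\label{general}
Let $\Phi:(0,\infty)\to\mathbb R$ have an operator monotone derivative. For every law of $X$ and every function $f:\X\to\N$ with positive invertible values,
\begin{equation}\label{phi}
 \Ent_\Phi\big(\E[f(X)|Y]\big)\le\eta(K)\,\Ent_\Phi(f(X)).
\end{equation}
If $\Phi$ extends continuously to $0$, invertibility is not needed. If $\Phi$ is not affine, the constant is optimal already for $\N=\mathbb C$.
\end{theorem}

This covers $t\ln t$, $-\ln t$ and $t^p$ for $1<p\le2$. Every known bound on $\eta(K)$ therefore holds in the presence of quantum side information. Examples are the percolation bounds for noisy networks \cite{ES99,PW17} and the bound $\tanh^2(\eps/2)$ for $\eps$-locally private mechanisms \cite{AZ24}. Since the law of $X$ is arbitrary, the inequality can also be applied conditionally. This extends the erasure comparison of Samorodnitsky \cite{Sam16} and Polyanskiy and Wu \cite{PW17} with no loss in the constants.

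\begin{cor}\label{product}
Let $X=(X_1,\dots,X_n)$ have any joint law, and send the coordinates independently through channels $K_1,\dots,K_n$. Let $S$ be a random set containing each $i$ independently with probability $\eta(K_i)$. Then
\[
 I(B;Y_1,\dots,Y_n)\le\E_S\,I(B;X_S).
\]
The same inequality holds for all the entropies in Theorem \ref{general}.
\end{cor}

The scalar proofs write the entropy as an integral of weighted $\chi^2$-distances and contract each of them. With matrix weights these distances need not contract at all, see Example \ref{trine}. We start instead from the log-determinant, whose Jensen gap is invariant under congruence. Adding a constant positive operator $M$ to $f$ commutes with the channel and decreases this gap, and we are free to choose $M$. We show that for the choice
\[
 M=\tfrac12\,\E|f-1|\qquad(\E f=1)
\]
the output gap decreases at most $\eta(K)$ times as fast as the input gap. Following this direction until $f$ is constant proves the inequality.

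\medskip
The coefficient $\eta(K)$ is a supremum over input laws, and our argument uses this. We do not settle the finer question in which the input law is fixed.

\begin{prob}\label{fixed}
Fix the law of $X$, and suppose that $I(U;Y)\le s\,I(U;X)$ for all classical $U$. Does $I(B;Y)\le s\,I(B;X)$ follow for all quantum $B$?
\end{prob}

Section 2 collects the facts we need on channels, determinants and operator monotone functions. In Section 3 we prove the weighted inequality that compares the two rates of decrease. In Section 4 we integrate it, deduce the main theorems, and give two examples which mark their limits. Section 5 contains the applications.

\section{Notation and background}

\subsection{Channels}
Throughout, $X$ has law $\pi$ and $Y$ is the output of $K$. We discard letters of probability zero, which can only decrease the right-hand side of \eqref{eta}. Write $\eta=\eta(K)\in[0,1]$. Formula \eqref{eta} is all that we use about $\eta$. For a function $w$ from $\Y$ to a Hilbert space, put
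\[
 K_xw=\sum_yK(y|x)w(y),\qquad \|w\|_x^2=\sum_yK(y|x)\|w(y)\|^2 .
\]

\begin{lemma}\label{twopoint}
For all $x,x'\in\X$,
\[
 \|K_xw-K_{x'}w\|\le\sqrt\eta\,\big(\|w\|_x+\|w\|_{x'}\big).
\]
\end{lemma}

\begin{proof}
Let $0<t<1$ and $m(y)=tK(y|x)+(1-t)K(y|x')$. By the Cauchy--Schwarz inequality and \eqref{eta},
\[
 \|K_xw-K_{x'}w\|^2\le\sum_y\frac{(K(y|x)-K(y|x'))^2}{m(y)}\ \sum_ym(y)\|w(y)\|^2
 \le\eta\Big(\frac{\|w\|_x^2}{1-t}+\frac{\|w\|_{x'}^2}{t}\Big).
\]
Take the infimum over $t$.
\end{proof}

\subsection{Determinants}
Let $\tau$ be a normal faithful tracial state on $\N$, and let $L_2(\N)$ have the inner product $\langle a,b\rangle=\tau(a^*b)$. For Theorem \ref{main} it suffices to think of $\N=\mathbb M_d$ and $\tau=\tr/d$. We often use that $\tau(ab)\ge0$ for $a,b\ge0$. The multiplicativity of the Fuglede--Kadison determinant \cite{FK52} says that
\begin{equation}\label{FK}
 \tau(\ln(aba))=\tau(\ln b)+2\tau(\ln a)
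\end{equation}
for positive invertible $a,b$. Suppose that $b\ge c>0$, $0\le M\le1$ and $\eps>0$. Write $b+\eps M=b^{1/2}(1+\eps b^{-1/2}Mb^{-1/2})b^{1/2}$. Since $|\ln(1+s)-s|\le s^2/2$ for $s\ge0$, we obtain
\begin{equation}\label{taylor}
 \big|\tau(\ln(b+\eps M))-\tau(\ln b)-\eps\,\tau(Mb^{-1})\big|\le\frac{\eps^2}{2c^2}.
\end{equation}

We denote the Jensen gap of the log-determinant by
\[
 J(f)=\Ent_{-\ln}(f)=\tau(\ln\E f)-\E\,\tau(\ln f),
\]
and put $\Var(f)=\E\,\tau((f-\E f)^2)$. By \eqref{FK}, $J(afa)=J(f)$ for every constant positive invertible $a$. If $\E f=1$ and $f\ge c>0$, then $J(f)=\E\,\tau(f-1-\ln f)$, and hence
\begin{equation}\label{Jvar}
 0\le J(f)\le\frac{\Var(f)}{2c^2}.
\end{equation}

\subsection{Operator monotone derivatives}
All the entropies in Theorem \ref{general} are mixtures of $J$ and the variance.

\begin{lemma}\label{loewner}
If $\Phi'$ is operator monotone on $(0,\infty)$, there are $b\ge0$ and a positive measure $m$ on $[0,\infty)$ such that
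\[
 \Ent_\Phi(f)=\frac b2\Var(f)+\int J(f+r)\,dm(r)
\]
for every $f$ taking finitely many positive invertible values. Moreover,
\[
 \Var(f)=\lim_{r\to\infty}2r^2J(f+r).
\]
\end{lemma}

\begin{proof}
By L\"owner's theorem \cite[Chapter V]{Bha97}, $\Phi''(t)=b+\int(t+r)^{-2}dm(r)$, where $b\ge0$ and $\int(1+r)^{-2}dm(r)<\infty$. Integrating twice gives
\[
 \Phi(t)=\Phi(1)+\Phi'(1)(t-1)+\frac b2(t-1)^2+\int\Big(\frac{t-1}{1+r}-\ln\frac{t+r}{1+r}\Big)dm(r),
\]
uniformly on compact subsets of $(0,\infty)$. Affine terms do not contribute to $\Ent_\Phi$, so the first formula follows. The second follows from $\ln(t+r)=\ln r+t/r-t^2/(2r^2)+O(r^{-3})$.
\end{proof}

For $\Phi(t)=t\ln t$ we have $b=0$, and $m$ is Lebesgue measure. In this case we write $\Ent$ for $\Ent_\Phi$.

\section{A weighted inequality}

Let $f:\X\to\N$ have positive invertible values, with $\E f=1$. Set
\[
 h=f-1,\qquad g(y)=\E[f(X)|Y=y].
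\]
Let $h=h_+-h_-$ be the decomposition into positive and negative parts. Since $\E h=0$, both parts have the same mean
\begin{equation}\label{weight}
 M=M(f)=\E h_+=\E h_-=\tfrac12\E|h| .
\end{equation}
As $h\ge-1$, we have $0\le M\le1$. Consider the positive operator
\[
 Q(f)=\E f^{-1}-1=\E\,[h^2f^{-1}],
\]
and define $Q(g)$ in the same way. We compare these two operators after pairing them with $M$.

\begin{prop}\label{key}
With $M=M(f)$,
\[
 \tau(MQ(g))\le\eta\,\tau(MQ(f)).
\]
\end{prop}

The proof couples the spectral pieces of $h_+$ and $h_-$ through the trace of their product, a device familiar from \cite{NS09}. The marginals of this coupling produce the weight $M$.

\begin{proof}
\emph{Step 1: two decompositions of $M$.} Fix $\theta>1$. For $a=(x,s,k)\in\X\times\{+1,-1\}\times\mathbb Z$, let $e_a$ be the spectral projection of $h(x)$ for the set
\[
 \Big\{\lambda>-1:\ s\lambda>0,\quad\theta^k\le\frac{1+\lambda}{|\lambda|}<\theta^{k+1}\Big\}.
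\]
Put $x_a=x$, $\gamma_a=\theta^k$ and $p_a=\pi(x)|h(x)|e_a\ge0$. Below, $i$ runs over the indices with $s=+1$, $j$ over those with $s=-1$, and $a$ over all indices. By \eqref{weight},
\begin{equation}\label{both}
 \sum_ip_i=\sum_jp_j=M .
\end{equation}
For each $x$, functional calculus gives
\begin{equation}\label{gamma}
 \sum_{a:\,x_a=x}\gamma_ap_a\le\pi(x)f(x),\qquad
 \sum_{a:\,x_a=x}\gamma_a^{-1}p_a\le\theta\,\pi(x)h(x)^2f(x)^{-1}.
\end{equation}
The operators $p_a$ vanish for $k$ sufficiently negative, and $\|p_a\|\le\theta^{-k}\|f(x)\|$. Thus $\sum_a\|p_a\|<\infty$, which justifies the rearrangements in the next step.

\smallskip
\emph{Step 2: reduction to pairs of letters.} Let $u(y)=1-g(y)^{-1}$ and $A_x=\sum_yK(y|x)u(y)$. These operators are self-adjoint. Since $\E g=1$ and $g-1=\E[h(X)|Y]$,
\begin{equation}\label{Qg}
 Q(g)=\E[ugu]=\E[u(g-1)]=\sum_x\pi(x)A_xh(x)=\sum_iA_{x_i}p_i-\sum_jA_{x_j}p_j .
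\end{equation}
Multiply by $M$ and take the trace. Substitute $M=\sum_jp_j$ in the first sum and $M=\sum_ip_i$ in the second. The number $\tau(MQ(g))$ is real, and $\tau(p_iA_{x_j}p_j)$ is the complex conjugate of $\tau(p_jA_{x_j}p_i)$. Therefore
\[
 \tau(MQ(g))=\sum_{i,j}\re\tau\big(p_j(A_{x_i}-A_{x_j})p_i\big).
\]
Define elements of $L_2(\N)$ by
\[
 z_{ij}=p_j^{1/2}p_i^{1/2},\qquad w_{ij}(y)=p_j^{1/2}u(y)p_i^{1/2}.
\]
The $(i,j)$ term above equals $\re\langle z_{ij},K_{x_i}w_{ij}-K_{x_j}w_{ij}\rangle$. Lemma \ref{twopoint} and the Cauchy--Schwarz inequality now give
\begin{equation}\label{CS}
 \tau(MQ(g))\le\sqrt\eta\sum_{i,j}\|z_{ij}\|_2\big(\|w_{ij}\|_{x_i}+\|w_{ij}\|_{x_j}\big)\le\sqrt{\eta\,\Sigma_1\Sigma_2},
\end{equation}
where
\[
 \Sigma_1=\sum_{i,j}(\gamma_i^{-1}+\gamma_j^{-1})\|z_{ij}\|_2^2,\qquad
 \Sigma_2=\sum_{i,j}\big(\gamma_i\|w_{ij}\|_{x_i}^2+\gamma_j\|w_{ij}\|_{x_j}^2\big).
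\]

\smallskip
\emph{Step 3: summation.} We have $\|z_{ij}\|_2^2=\tau(p_ip_j)$ and $\|w_{ij}(y)\|_2^2=\tau(p_iu(y)p_ju(y))$. Both expressions are symmetric in $p_i$ and $p_j$. In each term we sum first over the index that does not carry a factor $\gamma$, using \eqref{both}. Then \eqref{gamma} gives
\[
 \Sigma_1=\sum_a\gamma_a^{-1}\tau(p_aM)\le\theta\,\tau(MQ(f)).
\]
In the same way, since $uMu\ge0$,
\begin{align*}
 \Sigma_2&=\sum_a\gamma_a\sum_yK(y|x_a)\,\tau\big(p_au(y)Mu(y)\big)\\
 &\le\E\,\tau\big(f(X)u(Y)Mu(Y)\big)=\E\,\tau(guMu)=\tau(MQ(g)).
\end{align*}
The last equality uses the first expression for $Q(g)$ in \eqref{Qg}. Inserting both estimates in \eqref{CS} yields $\tau(MQ(g))\le\theta\eta\,\tau(MQ(f))$. Let $\theta\downarrow1$.
\end{proof}

\section{Entropy contraction}

\subsection{The log-determinant}
We integrate Proposition \ref{key} along the flow that adds $M(f)$ to $f$ and then restores the normalization. This is a monotonicity argument in the spirit of \cite{BE85}, except that the flow acts on the values of $f$. We use small discrete steps, so that no differential equation has to be solved.

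\begin{theorem}\label{logdet}
For every $f:\X\to\N$ with positive invertible values, $g=\E[f(X)|Y]$ satisfies
\[
 J(g)\le\eta\,J(f).
\]
\end{theorem}

\begin{proof}
By congruence invariance we may assume that $\E f=1$. Choose $0<c\le1\le C$ with $c\le f\le C$. Let $N$ be a positive integer and $\eps=N^{-2/3}$. Starting from $f_0=f$, define
\[
 M_n=M(f_n),\qquad f_{n+1}=(1+\eps M_n)^{-1/2}(f_n+\eps M_n)(1+\eps M_n)^{-1/2}.
\]
If $c\le f_n\le C$, then $c(1+\eps M_n)\le f_n+\eps M_n\le C(1+\eps M_n)$. By induction, $\E f_n=1$ and $c\le f_n\le C$ for all $n$. The functions $g_n=\E[f_n(X)|Y]$ satisfy the same bounds. They also satisfy the same recursion, with the same operators $M_n$.

By \eqref{FK}, $J(f_{n+1})=\tau(\ln(1+\eps M_n))-\E\,\tau(\ln(f_n+\eps M_n))$, and likewise for $g_{n+1}$. Thus \eqref{taylor} gives
\begin{equation}\label{step}
\begin{aligned}
 \big|J(f_{n+1})-J(f_n)+\eps\,\tau(M_nQ(f_n))\big|&\le\eps^2/c^2,\\
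 \big|J(g_{n+1})-J(g_n)+\eps\,\tau(M_nQ(g_n))\big|&\le\eps^2/c^2.
\end{aligned}
\end{equation}
Put $\Delta_n=\eta J(f_n)-J(g_n)$. Proposition \ref{key} and \eqref{step} imply $\Delta_{n+1}\le\Delta_n+2\eps^2/c^2$. Using \eqref{Jvar} and $\Var(g_n)\le\Var(f_n)$, we obtain for every $n\le N$ that
\begin{equation}\label{delta}
 \Delta_0\ge\Delta_n-\frac{2N\eps^2}{c^2}\ge-\frac{\Var(f_n)}{2c^2}-\frac{2}{c^2N^{1/3}}.
\end{equation}

It remains to find an $n$ for which $\Var(f_n)$ is small. Sum the first line of \eqref{step} over $n<N$. Since $J(f_N)\ge0$, $N\eps=N^{1/3}$ and $N\eps^2\le1$,
\begin{equation}\label{small}
 \min_{n<N}\tau(M_nQ(f_n))\le\frac{J(f)+c^{-2}}{N^{1/3}}.
\end{equation}
Write $h_n=f_n-1$ and $\pi_*=\min_x\pi(x)$. We have $M_n=\frac12\E|h_n|$ and $Q(f_n)\ge C^{-1}\E h_n^2$. Keeping only the diagonal terms of the following double sum, and then using H\"older's inequality, we get
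\[
 \tau(M_nQ(f_n))\ge\frac1{2C}\sum_{x,x'}\pi(x)\pi(x')\,\tau\big(|h_n(x)|\,h_n(x')^2\big)
 \ge\frac{\pi_*}{2C}\,\E\,\tau(|h_n|^3)\ge\frac{\pi_*}{2C}\Var(f_n)^{3/2}.
\]
By \eqref{small}, $\min_{n<N}\Var(f_n)\to0$ as $N\to\infty$. The number $\Delta_0$ does not depend on $N$, so \eqref{delta} gives $\Delta_0\ge0$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{general}]
For $r\ge0$, the conditional expectation of $f+r$ is $g+r$. Hence Theorem \ref{logdet} gives $J(g+r)\le\eta J(f+r)$. By the second formula of Lemma \ref{loewner}, also $\Var(g)\le\eta\Var(f)$. The first formula then gives \eqref{phi}. If $\Phi$ is continuous at $0$ and $f\ge0$, apply this to $f+\delta$ and let $\delta\downarrow0$.

For optimality, take $\pi=t\delta_x+(1-t)\delta_{x'}$ with $x\ne x'$, and let $\varphi=1_{\{x\}}-t$. Then $\Var\varphi=t(1-t)$ and
\[
 \E[\varphi(X)|Y=y]=t(1-t)\frac{K(y|x)-K(y|x')}{tK(y|x)+(1-t)K(y|x')}.
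\]
So $\Var(\E[\varphi|Y])/\Var\varphi$ is the expression maximized in \eqref{eta}. If $\Phi$ is not affine, L\"owner's representation shows that $\Phi''(1)>0$. For $f=1+\delta\varphi$, the ratio of the two entropies in \eqref{phi} therefore tends to this ratio of variances as $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\N=\mathbb M_d$, $\Phi(t)=t\ln t$ and $f(x)=\rho_x$. Then $g(y)$ is the state of $B$ given $Y=y$. Thus $I(B;X)=d\Ent(f)$ and $I(B;Y)=d\Ent(g)$, and the inequality follows from Theorem \ref{general}. The states $\rho_x=\frac12\operatorname{diag}(1+\delta\varphi(x),1-\delta\varphi(x))$, with $\varphi$ as above, show that the constant is optimal.
\end{proof}

\subsection{Two examples}
The first example shows that the scalar reduction to $\chi^2$-distances has no direct matrix analogue.

\begin{example}\label{trine}
Let $\X=\{1,2,3\}$, and let $Y$ be a uniformly chosen two-element set containing $X$. Formula \eqref{eta} gives $\eta=1/2$, whereas the Doeblin bound is $1$. Write $(Ka)_y=\sum_xK(y|x)a_x$. For positive scalar weights $W_x$ and scalars $v_x$ with $\sum_xv_x=0$, the $\chi^2$-contraction inequality reads
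\[
 \sum_y(Kv)_y^*(KW)_y^{-1}(Kv)_y\le\eta\sum_xv_x^*W_x^{-1}v_x .
\]
Now let $v_1,v_2,v_3$ be unit vectors in $\mathbb R^2$ with sum zero, and let $W_x=v_xv_x^*+\delta$. Any two of the vectors form a basis. It follows that each of the three terms in each sum tends to $1$ as $\delta\downarrow0$. With matrix weights, the inequality therefore fails for every constant below $1$. Nevertheless, Theorem \ref{main} gives $I(B;Y)\le\frac12I(B;X)$.
\end{example}

The second example shows that the output of the channel has to be classical.

\begin{example}
Let $X$ be a uniform sign, and let both $B$ and $Y$ be qubits in the state $\sqrt{1-q}\,|0\rangle+X\sqrt q\,|1\rangle$. The trace norm contraction coefficient of the channel from $X$ to $Y$ is $2\sqrt{q(1-q)}$. It bounds the relative entropy coefficient \cite{HT24}, so $I(U;Y)\le2\sqrt q\,I(U;X)$ for classical $U$. On the other hand, let $h_2$ be the binary entropy. As $q\to0$,
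\[
 \frac{I(B;Y)}{I(B;X)}=\frac{2h_2(q)-h_2(2q(1-q))}{h_2(q)}\sim\frac{2\ln2}{\ln(1/q)}.
\]
For quantum outputs, Theorem \ref{main} thus fails by an unbounded factor.
\end{example}

\section{Applications}

\subsection{Product channels}
We replace the channels by erasure channels one at a time, as in the classical argument of \cite{PW17}.

\begin{proof}[Proof of Corollary \ref{product}]
For a random variable $Z$, put $F(Z)=\E\,\tau(\Phi(\E[f(X)|Z]))$. Let $Z_i$ be equal to $X_i$ if $i\in S$, and to an erasure symbol otherwise, where $S$ is independent of $(X,Y)$. Fix $i$ and let
\[
 W=(Z_1,\dots,Z_{i-1},Y_{i+1},\dots,Y_n).
\]
Given $(X,W)$, the law of $Y_i$ is $K_i(\cdot|X_i)$. Apply Theorem \ref{general} conditionally on $W$, to the function $x\mapsto\E[f(X)|W,X_i=x]$. After averaging over $W$ we get
\[
 F(W,Y_i)\le(1-\eta(K_i))F(W)+\eta(K_i)F(W,X_i)=F(W,Z_i).
\]
Combining these inequalities for $i=1,\dots,n$ gives $F(Y_1,\dots,Y_n)\le F(Z_1,\dots,Z_n)=\E_SF(X_S)$. Subtract $\tau(\Phi(\E f))$ from both sides.
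\end{proof}

The case $n=1$ shows that the probabilities $\eta(K_i)$ cannot be lowered.

\subsection{Matrix Laplace transforms}
The duality between entropy inequalities and trace inequalities \cite{BSW23} turns Theorem \ref{general} into a matrix form of hypercontractivity.

\begin{cor}\label{laplace}
Let $\kappa\ge\eta(K)$ be positive. For all Hermitian matrices $H$ and $G(y)$, and every law of $X$,
\[
 \E\tr\exp\Big(H+\frac1\kappa\E[G(Y)|X]\Big)\le\tr\exp\Big(H+\frac1\kappa\ln\E e^{G(Y)}\Big).
\]
\end{cor}

\begin{proof}
In this proof $\Ent$ is computed with the unnormalized trace. Let $Z$ be the left-hand side, and put $f=Z^{-1}\exp(H+\kappa^{-1}\E[G(Y)|X])$ and $g=\E[f|Y]$. Then $\sigma=\E f$ is a state, and
\[
 \ln Z=\tr\sigma H+\kappa^{-1}\E\tr gG-\Ent(f)+S(\sigma).
\]
Joint convexity of relative entropy gives $\E\tr g(\ln g-G)\ge\tr\sigma(\ln\sigma-\ln\E e^G)$, that is,
\[
 \E\tr gG\le\Ent(g)+\tr\sigma\ln\E e^G .
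\]
Since $\Ent(g)\le\kappa\Ent(f)$, we obtain $\ln Z\le\tr\sigma(H+\kappa^{-1}\ln\E e^G)+S(\sigma)$. The Gibbs variational principle completes the proof.
\end{proof}

A very noisy channel yields Hoeffding's lemma for matrix series with arbitrarily dependent coefficients. The constant $1/8$ is optimal already for a single scalar coefficient.

\begin{cor}
Let $\xi$ be a centered random vector in $\mathbb R^N$ whose support has Euclidean diameter at most $L$. For all Hermitian matrices $H,A_1,\dots,A_N$,
\[
 \E\tr\exp\Big(H+\sum_{k=1}^N\xi_kA_k\Big)\le\tr\exp\Big(H+\frac{L^2}8\sum_{k=1}^NA_k^2\Big).
\]
\end{cor}

\begin{proof}
Assume that $L>0$. Approximating $\xi$ by its conditional expectations on finite partitions, we may assume that it takes finitely many values. For small $\eps>0$, consider the channel
\[
 K(k,s|\xi)=\frac{1+\eps s\xi_k}{2N},\qquad 1\le k\le N,\quad s=\pm1 .
\]
By \eqref{eta}, $\eta(K)\le\kappa$ for some $\kappa=(1+O(\eps))\eps^2L^2/(4N)$. Put $\beta=\kappa N/\eps$ and $G(k,s)=s\beta A_k$. Then $\kappa^{-1}\E[G|\xi]=\sum_k\xi_kA_k$. The output is uniform because $\E\xi=0$. Hence, as $\eps\to0$,
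\[
 \frac1\kappa\ln\E e^G=\frac{\beta^2}{2N\kappa}\sum_kA_k^2+O(\beta^4/\kappa)\longrightarrow\frac{L^2}8\sum_kA_k^2 .
\]
Apply Corollary \ref{laplace} and pass to the limit.
\end{proof}

\subsection{Random unitary channels}
Inequalities for operator-valued functions on a group pass to quantum channels by the transference method of \cite{GJL20}; see also \cite{LJL20}. Let $u$ be a projective unitary representation of a finite group $G$ on $\mathbb C^n$, and let $\nu$ be a probability measure on $G$. On $\mathbb M_n\otimes\N$ define
\[
 \Lambda_\nu(\rho)=\sum_s\nu(s)\,u_s\rho u_s^*,\qquad E(\rho)=\frac1{|G|}\sum_su_s\rho u_s^*,
\]
where $u_s$ acts on the first factor. Let $K_\nu(y|x)=\nu(y^{-1}x)$. We write $D(\rho\|\sigma)=\tau(\rho\ln\rho-\rho\ln\sigma)$, with $\tau$ the product trace.

\begin{cor}\label{transfer}
For every finite von Neumann algebra $\N$ and every positive $\rho\in\mathbb M_n\otimes\N$,
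\[
 D(\Lambda_\nu(\rho)\|E(\rho))\le\eta(K_\nu)\,D(\rho\|E(\rho)).
\]
\end{cor}

\begin{proof}
Let $X$ be uniform on $G$ and $f(x)=u_x\rho u_x^*$. Then $g(y)=u_y\Lambda_\nu(\rho)u_y^*$ and $\E f=E(\rho)$. The map $E$ is a trace preserving conditional expectation, and $E\Lambda_\nu=E$. Hence $\Ent(f)=D(\rho\|E(\rho))$ and $\Ent(g)=D(\Lambda_\nu(\rho)\|E(\rho))$. Apply Theorem \ref{general}.
\end{proof}

\begin{example}
Take the Weyl representation of $G=\mathbb Z_n^2$, with $n\ge2$. Let $\nu$ be the mixture of the point mass at the identity, with weight $\lambda\in[0,1]$, and the uniform measure. Then $\Lambda_\nu=\lambda\,\mathrm{id}+(1-\lambda)E$ is the depolarizing channel. The supremum in \eqref{eta} is attained at $t=1/2$, and
\[
 \eta(K_\nu)=\frac{\lambda^2}{\lambda+2(1-\lambda)/n^2}.
\]
Put $\lambda=e^{-s}$ and differentiate Corollary \ref{transfer} at $s=0$. For positive invertible $\rho$ this gives the complete modified log-Sobolev inequality
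\[
 \Big(1+\frac2{n^2}\Big)D(\rho\|E(\rho))\le\tau\big((\rho-E(\rho))\ln\rho\big).
\]
For $n=2$ we recover the bound $3/2$ of \cite{LJL20}. We do not claim that these constants are optimal: here the input law is fixed, as in Problem \ref{fixed}.
\end{example}

\end{document}
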